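\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\def\fin{\mathrm{fin}}
\def\non{\operatorname{non}}
\def\supp{\operatorname{supp}}
\def\rk{\operatorname{rk}}
\def\spr{\mathfrak s(\mathfrak{pr})}
\def\rest{{\restriction}}

\begin{document}

\title{Splitting chains, tunnels and small cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03E17, 03E35, 54A35, 54D40}
\keywords{splitting chains, complete tunnels, towers, gaps, cardinal invariants}

\begin{abstract}
We study splitting chains in $\mathscr P(\omega)/\fin$ and tunnels in $\omega^*$. We prove that a splitting chain exists whenever $\mathfrak d=\omega_1$ or $\non(\mathcal M)=\omega_1$, and hence in the random, Sacks, Silver and Miller models. We show that, consistently, $\omega^*$ has a tunnel although there is no splitting chain. We also construct in $\mathsf{ZFC}$ a compact zerodimensional space with a tunnel and without a splitting chain of clopens. The last two results answer questions of Cabello S\'anchez, Avil\'es, Borodulin-Nadzieja, Chodounsk\'y and Guzm\'an.
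\end{abstract}

\maketitle

\section{Introduction}

A compact space has a \emph{tunnel} when it admits a continuous map with nowhere dense fibers into a linearly ordered topological space. The notion goes back to Nyikos \cite{Nyi}, whose Complete Tunnel Axiom asserts that $\omega^*=\beta\omega\setminus\omega$ has one. Its combinatorial counterpart is a \emph{splitting chain}: a family $\mathscr C\subseteq\mathscr P(\omega)$, linearly ordered by $\subseteq^*$, such that for every infinite $A$ there is $C\in\mathscr C$ with $A\cap C$ and $A\setminus C$ both infinite. Every splitting chain yields a tunnel in $\omega^*$.

Nyikos showed that $\mathsf{CH}$ provides a splitting chain and that under $\mathsf{PFA}$ there is no tunnel in $\omega^*$. Cabello S\'anchez, Avil\'es, Borodulin-Nadzieja, Chodounsk\'y and Guzm\'an \cite{CABCG} used splitting chains to build nontrivial twisted sums of Banach spaces. They obtained such chains in the Cohen model and in models where $\mathfrak p$ is any prescribed regular uncountable cardinal. These constructions add sets one at a time, so they depend on $\mathsf{CH}$ or on a particular forcing.

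Our first result needs only a hypothesis on cardinal invariants: \emph{if $\mathfrak d=\omega_1$ or $\non(\mathcal M)=\omega_1$, then there is a splitting chain} (Theorem~\ref{small} and Corollary~\ref{models}). This contains the theorems for $\mathsf{CH}$ and for the Cohen model, and it settles the random, Sacks, Silver and Miller models. The construction takes $\omega_1$ steps, whatever the size of the continuum. At each step it treats all cuts of the current chain at once, using one row of a fixed matrix of towers. It is related to the use of towers for tight gaps by Nyikos and Vaughan \cite{NV} and to the distributivity matrices of \cite{BPS}.

The second topic is whether tunnels and splitting chains are the same thing. The paper \cite{CABCG} leaves open whether a tunnel in $\omega^*$ implies the existence of a splitting chain (see the beginning of its Section~4). It raises the same question for compact zerodimensional spaces in general (Remark~2.13 there). Both answers are negative. For general spaces we give a counterexample in $\mathsf{ZFC}$ (Theorem~\ref{zfc}). For $\omega^*$ we prove that \emph{it is consistent, with $\mathfrak p=\mathfrak c$ arbitrarily large, that $\omega^*$ has a tunnel and there is no splitting chain} (Theorem~\ref{main}). The same method gives models with arbitrarily large $\mathfrak p=\mathfrak c$ and no tunnel in $\omega^*$. Together with \cite{CABCG}, this shows that all three conceivable situations occur.

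In our model with a tunnel, every maximal chain in $\mathscr P(\omega)/\fin$ contains an $(\omega_1,\omega_1)$-gap. This is connected with Hausdorff's problem on maximal chains of real sequences without such gaps, for which Kibedi \cite{Kib} gave a consistent positive solution. The forcing, and the amalgamation behind its chain condition, are modelled on Laver's \cite{Lav}, as is the last construction of \cite{CABCG}. The new ingredients are the partial order that is embedded and the proof that certain gaps are never filled.

We do not know whether $\mathfrak b=\mathfrak s=\omega_1$ suffices for a splitting chain, and we do not treat the Hechler, Laver and Mathias models.

Section~\ref{sec:top} contains a criterion for the existence of tunnels and the $\mathsf{ZFC}$ example. Splitting chains are constructed in Section~\ref{sec:small}, and Section~\ref{sec:forcing} is devoted to the forcing results. For standard facts on cardinal invariants and gaps we refer to \cite{Bla} and \cite{Sch}.

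\section{Tunnels and chains of clopen sets}\label{sec:top}

A family of open sets is a \emph{chain} if any two distinct members $U,V$ satisfy $\overline U\subseteq V$ or $\overline V\subseteq U$. It is \emph{splitting} if for every nonempty open $W$ some member meets $W$ without containing it. By \cite[Theorem 2.14]{CABCG}, a compact space has a tunnel if and only if it has a splitting chain of open sets. In a Boolean algebra, $a$ \emph{splits} $b$ if $b\wedge a$ and $b\setminus a$ are both nonzero.

\begin{defi}
A \emph{block} in a Boolean algebra is a nondecreasing family $(a_t)_{t\in\mathbb Q}$. A block $(b_t)$ \emph{sits in} $(a_t)$ at $r\in[-\infty,\infty]$ if, for all $s,t\in\mathbb Q$, we have $a_s\le b_t$ when $s<r$ and $b_t\le a_s$ when $s>r$.
\end{defi}

Nothing is required of $a_r$ when $r$ is rational. This freedom is the source of both counterexamples.

\begin{lem}\label{blocks}
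Let $\mathscr B$ be a family of blocks in $\mathfrak A$ such that, of any two of them, one sits in the other. Suppose that every nonzero element of $\mathfrak A$ is split by two terms $a_s,a_t$, $s<t$, of a single block in $\mathscr B$. Then the Stone space of $\mathfrak A$ has a tunnel.
\end{lem}

\begin{proof}
Identify elements of $\mathfrak A$ with clopen sets. For a block $a$ put $U^a_t=\bigcup_{s<t}a_s$. Then $\overline{U^a_t}\subseteq a_t\subseteq U^a_{t'}$ for $t<t'$. Let $b$ sit in $a$ at $r$. If $t\le r$, then $U^a_t\subseteq b_{u-1}\subseteq U^b_u$ for every $u$. If $t>r$, then $U^b_u\subseteq a_s\subseteq U^a_t$ for any rational $s\in(r,t)$. In both cases the middle set is clopen, so the sets $U^a_t$ form a chain. A clopen set split by $a_s$ and $a_t$, $s<t$, is split by $U^a_t$.
\end{proof}

\begin{thm}\label{zfc}
There is a compact zerodimensional space which has a tunnel but has no splitting chain of clopen sets.
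\end{thm}

\begin{proof}
Let $\Omega=(\mathbb Q\times\omega)^{\omega_1}$. We write its points, and their initial segments, as pairs $(t,e)$ of a sequence of rationals and a sequence of integers, and call $t$ the \emph{trace}. For $b\in(\mathbb Q\times\omega)^{<\omega_1}$ let $[b]$ be the set of points extending $b$. For $s\in\mathbb Q^{\alpha+1}$, $\alpha<\omega_1$, write $t<s$ or $t>s$ according to the lexicographic comparison of $t\rest(\alpha+1)$ with $s$, and put
\[
S_s=\{(t,e)\in\Omega\colon t<s,\text{ or } s\subseteq t\text{ and }e(\alpha)\text{ is even}\}.
\]
Let $\mathfrak A$ be the algebra generated by all the sets $[b]$ and $S_s$. Each of its elements depends on countably many coordinates, so each nonempty element contains some $[b]$.

Every $\sigma\in\mathbb Q^{<\omega_1}$ gives a block $(S_{\sigma^\frown q})_{q\in\mathbb Q}$. If $\sigma'$ extends $\sigma^\frown r$, then its block sits in that of $\sigma$ at $r$. If $\sigma,\sigma'$ are incompatible, it sits there at $\pm\infty$. The set $[b]$ is split by the whole block of the trace of $b$. By Lemma~\ref{blocks}, the Stone space of $\mathfrak A$ has a tunnel.
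\medskip

\noindent\textbf{Claim 1.} If $C\in\mathfrak A$ splits $[b]$, then $C$ separates two points of $[b]$ with the same trace.
\medskip

Suppose that on $[b]$ membership in $C$ depends only on the trace. Let $b$ have length $\alpha$ and trace $\sigma$. On $[b]$ the set $C$ is a Boolean combination of finitely many sets $[b_j]$ with $b_j\supsetneq b$ and finitely many distinct $S_{s_i}$ with $s_i\supsetneq\sigma$, because all other generators are constant there. We show that any two traces $t<t'$ extending $\sigma$ give the same answer, by induction on the number of $i$ with $t<s_i<t'$.

Suppose there is no such $i$. Then for each $i$ either $t,t'$ lie on the same side of $s_i$, or one of them extends $s_i$. The $s_i$ extended by a given trace have different lengths. So by choosing parities we find $(t,e),(t',e')\in[b]$ which belong to the same sets $S_{s_i}$. Taking $e(\alpha)$ and $e'(\alpha)$ large, we also keep both points out of every $[b_j]$. If there is such an $i$, take $t''\supseteq s_i$ and apply the inductive hypothesis to $t,t''$ and to $t'',t'$. Thus $C$ does not split $[b]$.
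\medskip

\noindent\textbf{Claim 2.} Let $b$ have limit length $\lambda$ and trace $\sigma$, and let $C\in\mathfrak A$. There is $\xi<\lambda$ such that $C$ does not separate two points of $[b\rest\xi]$ which have a common trace not extending $\sigma$.
\medskip

It is enough to consider generators. If $s$, or the trace of $b'$, extends $\sigma$, then $S_s$, respectively $[b']$, separates no such pair. Any other generator is constant on $[b\rest\xi]$ for large $\xi<\lambda$.
\medskip

Suppose now that $\mathscr C\subseteq\mathfrak A$ is a splitting chain, and let $b_0=\varnothing$. Given $b_n$, take $C_n\in\mathscr C$ splitting $[b_n]$. By Claim~1 there are extensions $b',b''$ of $b_n$ with the same trace such that $[b']\subseteq C_n$ and $[b'']\cap C_n=\varnothing$. Take $D_n\in\mathscr C$ splitting $[b'']$, a point $z_n\in[b'']\setminus D_n$, and a point $y_n\in[b']$ with the same trace as $z_n$. Choose $b_{n+1}\supsetneq b''$ such that $[b_{n+1}]\subseteq D_n$ and the trace of $z_n$ does not extend that of $b_{n+1}$.

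Let $b=\bigcup_n b_n$ and let $C\in\mathscr C$ split $[b]$. Since $[b]\subseteq D_n\setminus C_n$, we have $C_n\subseteq C\subseteq D_n$. So $C$ separates $y_n$ from $z_n$ for every $n$, contrary to Claim~2.
\end{proof}

\section{Splitting chains from small cardinals}\label{sec:small}

Let $\spr$ be the least size of a family $\mathscr G$ of maps $c\colon\omega\to2^\omega$ such that for every infinite $A$ some $c\in\mathscr G$ has $c[A]$ dense in $2^\omega$. This is the promptly splitting number of Raghavan \cite{Rag}.

\begin{thm}\label{small}
If $\mathfrak b=\spr=\omega_1$, then there is a splitting chain.
\end{thm}

\begin{cor}\label{models}
There is a splitting chain if $\mathfrak d=\omega_1$, if $\non(\mathcal M)=\omega_1$, or if $\mathfrak b=\non(\mathcal N)=\omega_1$. In particular there is one in the Cohen, random, Sacks, Silver and Miller models.
\end{cor}

\begin{proof}
For a fixed $A$, the maps $c$ with $c[A]$ dense form a comeager set of full measure in $(2^\omega)^\omega$. Hence $\spr\le\non(\mathcal M),\non(\mathcal N)$. Fix a dense sequence $(q_i)$ in $2^\omega$. Each partition of $\omega$ into intervals gives the map with value $q_i$ on the $i$-th interval, and this map works for every set meeting almost all the intervals. Hence $\spr\le\mathfrak d$. Finally, $\mathfrak b\le\mathfrak d,\non(\mathcal M)$. We have $\non(\mathcal M)=\omega_1$ in the Cohen and Miller models, and $\mathfrak d=\omega_1$ in the other three.
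\end{proof}

For the rest of this section we assume $\mathfrak b=\spr=\omega_1$. Fix a family $\mathscr G$ of size $\omega_1$ as above, and a $\le^*$-increasing unbounded sequence $(f_j)_{j<\omega_1}$ of increasing functions with $f_j(n)>n$.

\begin{defi}
An \emph{exhaustion} of a family $\mathscr I\subseteq\mathscr P(\omega)$ is a $\subseteq^*$-nondecreasing sequence $(T_j)_{j<\omega_1}$ in $\mathscr I$ such that every infinite member of $\mathscr I$ has infinite intersection with some $T_j$.
\end{defi}

\begin{lem}\label{orth}
If $\mathscr Y\subseteq\mathscr P(\omega)$ is countable, then the ideal $\mathscr Y^\perp$ of sets almost disjoint from all members of $\mathscr Y$ has an exhaustion.
\end{lem}

\begin{proof}
We may assume that $\mathscr Y$ consists of sets $Y_0\subseteq Y_1\subseteq\cdots$. Put
\[
R_j=\omega\setminus\bigcup_n\big(Y_n\setminus f_j(n)\big).
\]
These sets lie in $\mathscr Y^\perp$, and $R_i\subseteq^*R_j$ for $i<j$. Given an infinite $A\in\mathscr Y^\perp$, let $g(k)=\min\big(A\setminus(Y_k\cup k)\big)$. If $f_j(k)>g(k)$, then $g(k)\in R_j$. For some $j$ this happens infinitely often.
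\end{proof}

The next lemma produces the matrix of towers. The middle part of its proof is an adaptation of Raghavan's bound $\max\{\mathfrak b,\spr\}$ for the covering number of the density zero ideal \cite{Rag}.

\begin{lem}\label{matrix}
There are exhaustions $(U^\alpha_j)_{j<\omega_1}$ of $\mathscr P(\omega)$, for $\alpha<\omega_1$, such that for every infinite $A$ there is $\alpha$ with $A\not\subseteq^*U^\alpha_j$ for all $j$.
\end{lem}

\begin{proof}
For $c\in\mathscr G$ and $f\in\{f_j\colon j<\omega_1\}$ define
\[
\varphi_n(U)=2^{-n}\,\big|\{c(m)\rest n\colon m\in U,\ n\le m<f(n)\}\big|,
\]
and let $\mathscr J_{c,f}$ be the ideal of sets $U$ with $\varphi_n(U)\to0$. It contains the finite sets.

Every infinite $A$ lies outside one of these ideals. Indeed, take $c$ with $c[A]$ dense. Then $c[A\setminus n]$ is dense for all $n$, so there is $g(n)$ such that the sequences $c(m)\rest n$, $m\in A\cap[n,g(n))$, exhaust $2^n$. If $f(n)\ge g(n)$ infinitely often, then $\varphi_n(A)=1$ infinitely often. It is therefore enough to find, for fixed $c$ and $f$, an exhaustion of $\mathscr P(\omega)$ contained in $\mathscr J=\mathscr J_{c,f}$.

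Let $a_0=0$, $a_{i+1}=f(a_i)$ and $B_i=[a_i,a_{i+1})$. For $y\in\mathscr G$ and $h\in\{f_j\colon j<\omega_1\}$ let $k(i)=\min\{k\colon h(k)\ge i\}$ and
\[
W_{y,h}=\bigcup_i\{m\in B_i\colon c(m)\rest k(i)=y(i)\rest k(i)\}.
\]
If $n\in B_i$, then $[n,f(n))\subseteq B_i\cup B_{i+1}$, so $\varphi_n(W_{y,h})\le2\cdot2^{-\min\{n,k(i)\}}$. Hence $W_{y,h}\in\mathscr J$.

We check that every infinite $A$ has infinite intersection with some $W_{y,h}$. Shrinking $A$, assume that $c(m)$ converges along $A$ to some $z$. Let $N=\{i\colon A\cap B_i\ne\varnothing\}$ and take $y$ with $y[N]$ dense. For each $k$ choose $g(k)\in N\setminus k$ such that $y(g(k))$, and all $c(m)$ with $m\in A\cap B_{g(k)}$, extend $z\rest k$. If $h(k)\ge g(k)$, then $k(g(k))\le k$ and so $A\cap B_{g(k)}\subseteq W_{y,h}$. For some $h$ this happens infinitely often.

Finally, $\mathscr J$ is a P-ideal. Given $W_0\subseteq W_1\subseteq\cdots$ in $\mathscr J$, choose an increasing sequence $(n_k)$ with $\varphi_n(W_k)<2^{-k}$ for $n\ge n_k$. Then $W=\bigcup_k(W_k\setminus f(n_k))$ satisfies $\varphi_n(W)<2^{-k}$ for $n_k\le n<n_{k+1}$. So we can recursively choose a $\subseteq^*$-nondecreasing $\omega_1$-sequence in $\mathscr J$ which eventually almost contains each of the sets $W_{y,h}$.
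\end{proof}

If a chain $\mathscr C$ does not split an infinite set $A$, then $\mathscr C$ is the disjoint union of
\[
\mathscr L=\{C\in\mathscr C\colon C\cap A=^*\varnothing\}\quad\text{and}\quad\mathscr R=\{C\in\mathscr C\colon A\subseteq^*C\}.
\]
We call $(\mathscr L,\mathscr R)$ the \emph{cut of $A$}. It is \emph{countably generated} if $\mathscr L$ has a countable cofinal subfamily and $\mathscr R$ has a countable coinitial one.

\begin{proof}[Proof of Theorem~\ref{small}]
We construct an increasing sequence of chains $\mathscr C_\alpha$, $\alpha<\omega_1$, such that for every infinite $A$:
\begin{enumerate}
\item if $\mathscr C_\alpha$ does not split $A$, then the cut of $A$ in $\mathscr C_\alpha$ is countably generated;
\item if $\mathscr C_{\alpha+1}$ does not split $A$, then $A\subseteq^*U^\alpha_j$ for some $j$.
\end{enumerate}
By (2) and Lemma~\ref{matrix}, their union is a splitting chain. Start with $\mathscr C_0=\{\varnothing,\omega\}$ and take unions at limit stages. This preserves (1), since the limits are countable.

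Suppose $\mathscr C_\alpha$ is given, and let $(\mathscr L,\mathscr R)$ be the cut of some set not split by it. There are no $(\omega,\omega)$-gaps, so by (1) there is $S$ with $L\subseteq^*S\subseteq^*R$ for all $L\in\mathscr L$, $R\in\mathscr R$. Let $\mathscr I$ be the ideal of sets almost disjoint from every $L\in\mathscr L$ and almost contained in every $R\in\mathscr R$. By (1) and Lemma~\ref{orth}, it has an exhaustion $(R_j)$. Then $T_j=R_j\cap U^\alpha_j$ is also an exhaustion of $\mathscr I$, because both sequences are nondecreasing. The sets
\[
S\setminus T_j,\qquad S,\qquad S\cup T_j\qquad(j<\omega_1)
\]
form a chain lying between $\mathscr L$ and $\mathscr R$. Obtain $\mathscr C_{\alpha+1}$ by inserting such a chain into every such cut. Two different cuts are separated by a member of $\mathscr C_\alpha$, so $\mathscr C_{\alpha+1}$ is a chain.

Suppose that $\mathscr C_{\alpha+1}$ does not split $A$, and use the above notation for the cut of $A$ in $\mathscr C_\alpha$. Then $A\in\mathscr I$. Let $j$ be least such that $A\cap T_j$ is infinite.

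If $A\subseteq^*S$, then $A\subseteq^*T_j$, since $S\setminus T_j$ does not split $A$. The new cut of $A$ is generated by $S\setminus T_j$ on the left, and by $S$ and the sets $S\setminus T_i$, $i<j$, on the right.

If $A\cap S$ is finite, then $A\subseteq^*T_j$, since $S\cup T_j$ does not split $A$. The new cut is generated by $S\cup T_j$ on the right, and by $S$ and the sets $S\cup T_i$, $i<j$, on the left.

In both cases (1) and (2) hold.
\end{proof}

\section{Tunnels in $\omega^*$ with big $\mathfrak p$}\label{sec:forcing}

We say that $Y$ lies \emph{between} $C$ and $D$ if $C\subseteq^*Y\subseteq^*D$. An \emph{$(\omega_1,\omega_1)$-gap} consists of a strictly $\subseteq^*$-increasing sequence $(C_\eta)_{\eta<\omega_1}$ and a strictly decreasing sequence $(D_\eta)_{\eta<\omega_1}$ above it, such that no set lies between $C_\eta$ and $D_\eta$ for all $\eta$.

\begin{thm}\label{main}
Let $\kappa>\omega_1$ be regular, with $\kappa^{<\kappa}=\kappa$ and $\lambda^\omega<\kappa$ for all $\lambda<\kappa$. Each of the following holds in a ccc extension satisfying $\mathsf{MA}(\sigma\text{-linked})$ and $\mathfrak p=\mathfrak c=\kappa$.
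\begin{enumerate}
\item[(a)] The space $\omega^*$ has a tunnel, but there is no splitting chain. Moreover, every maximal chain in $\mathscr P(\omega)/\fin$ contains an $(\omega_1,\omega_1)$-gap.
\item[(b)] The space $\omega^*$ has no tunnel.
\end{enumerate}
\end{thm}

\subsection{The iteration}

Fix $\Gamma\subseteq\kappa$ with unbounded complement. For (a) it will be unbounded, and for (b) it will be empty. We define a finite support iteration $(\mathbb P_\alpha,\dot{\mathbb Q}_\alpha)_{\alpha<\kappa}$, with the convention that $p\rest\alpha$ forces $p(\alpha)\in\dot{\mathbb Q}_\alpha$. For a generic filter $G$ we write $V_\alpha=V[G_\alpha]$.

If $\alpha\notin\Gamma$, then $\mathbb Q_\alpha$ is a $\sigma$-linked poset of size less than $\kappa$. It comes with an assignment of integer \emph{labels} such that conditions with the same label are compatible.

Let $I_\alpha=(\Gamma\cap\alpha)\times\mathbb Q$. In $V_\alpha$ we will have a strict partial order $\prec$ on $I_\alpha$ and sets $S_v\subseteq\omega$, $v\in I_\alpha$, such that $u\prec v$ implies $S_u\subseteq^*S_v$. We call $\{\gamma\}\times\mathbb Q$ the \emph{block} $\gamma$.

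\begin{defi}
A \emph{position} at stage $\delta\in\Gamma$ is a function $r\colon\Gamma\cap\delta\to[-\infty,\infty]$ in $V_\delta$ such that $x\prec y$ whenever
\[
x\in X_r=\{(\gamma,s)\colon s<r(\gamma)\},\qquad y\in Y_r=\{(\gamma,s)\colon s>r(\gamma)\}.
\]
\end{defi}

For instance, the constant $-\infty$ is a position. At stage $\delta\in\Gamma$ we choose a position $r=r_\delta$. We order the block $\delta$ like $\mathbb Q$ and put all its members above $X_r$ and below $Y_r$. They are incomparable with the remaining indices, which have the form $(\gamma,r(\gamma))$. The definition immediately gives:
\begin{itemize}
\item[$(*)$] if $u\prec v$, then infinitely many $w$ in the block of $u$, and infinitely many $w$ in the block of $v$, satisfy $u\prec w\prec v$.
\end{itemize}
The set $X_r$ is downward closed. Indeed, if $u\prec x\in X_r$ and $u\notin X_r$, then $(*)$ gives $w\in Y_r$ with $w\prec x$, which is impossible. Similarly $Y_r$ is upward closed. So $\prec$ remains a partial order on $I_{\delta+1}$, and it is known already in $V_\delta$.

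\begin{defi}
For $\delta\in\Gamma$, a condition in $\mathbb Q_\delta$ is a triple $(n,F,\sigma)$, where $n\in\omega$, $F\subseteq I_{\delta+1}$ is finite, $\sigma(v)\subseteq n$ for $v\in F\setminus I_\delta$, and
\[
S_u\setminus n\subseteq S_v\quad\text{for all }u\prec v\text{ in }F\cap I_\delta.
\]
For $v\in F\cap I_\delta$ we write $\sigma(v)=S_v\cap n$. We let $(n',F',\sigma')\le(n,F,\sigma)$ if $n'\ge n$, $F'\supseteq F$, $\sigma'(v)\cap n=\sigma(v)$ for $v\in F$, and $\sigma'(u)\setminus n\subseteq\sigma'(v)$ for all $u\prec v$ in $F$.
\end{defi}

We call $n$ the \emph{length} and the sets $\sigma(v)$ the \emph{stems}. A condition can be lengthened arbitrarily: put $m\ge n$ into the new stems exactly when $m\in S_x$ for some $x\in F\cap X_r$. Once it is long enough, any given finite set can be added to $F$. For $v$ in the block $\delta$, let $S_v$ be the union of the stems at $v$ in the generic filter. Then $(n,F,\sigma)$ forces $S_v\cap n=\sigma(v)$ and $S_u\setminus n\subseteq S_v$ for $u\prec v$ in $F$.

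\begin{defi}
A condition $p$ is \emph{determined} if there are $n_p\in\omega$, a finite set $F_p\subseteq(\Gamma\cap\supp p)\times\mathbb Q$ and sets $\sigma_p(v)\subseteq n_p$, $v\in F_p$, such that:
\begin{enumerate}
\item for $\delta\in\Gamma\cap\supp p$, the value $p(\delta)$ is a ground model triple $(n_p,F^\delta,\sigma)$, where $F^\delta\subseteq F_p$ contains all members of $F_p$ in the block $\delta$, the stems $\sigma$ of these members agree with $\sigma_p$, and $p\rest\delta$ decides $\prec$ on $F^\delta$;
\item for $\alpha\in\supp p\setminus\Gamma$, the condition $p\rest\alpha$ decides the label of $p(\alpha)$.
\end{enumerate}
We write $u\prec_pv$ if $u\prec v$ is one of the relations decided in (1). A \emph{solution} of $p$ is a family $(E_v)_{v\in F_p}$ of subsets of $\omega$ such that $E_v\cap n_p=\sigma_p(v)$, and $E_u\setminus n_p\subseteq E_v$ whenever $u\prec_pv$.
\end{defi}

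A determined condition $p$ forces that $(S_v)_{v\in F_p}$ is one of its solutions.

\begin{lem}
Every condition in $\mathbb P_\alpha$ has a determined extension $p\in\mathbb P_\alpha$ such that $n_p$ is as large as we wish and $F_p$ contains a given finite subset of $I_\alpha$.
\end{lem}

\begin{proof}
We use induction on $\alpha$. Limit stages are immediate, and at a coordinate outside $\Gamma$ we only have to decide a label. Let $\alpha=\delta+1$ with $\delta\in\Gamma$. First make the last coordinate contain the required indices from the block $\delta$. Extend the lower part to decide this coordinate, say $(n,F^\delta,\sigma)$, and the order on $F^\delta$. Now extend the lower part to a determined $q$ with $n_q\ge n$ large, such that $F_q$ contains $F^\delta\cap I_\delta$ and the other required indices. Since $q$ decides $S_v\cap n_q$ for $v\in F_q$, we can lengthen $\sigma$ to $n_q$ by the rule given above.
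\end{proof}

\begin{lem}\label{amalg}
Let $p,q\in\mathbb P_\kappa$ be determined, let $\delta<\kappa$, and suppose that $p\rest\delta,q\rest\delta\in G_\delta$. Assume that:
\begin{enumerate}
\item $p$ and $q$ have the same labels at all common coordinates outside $\Gamma\cup\delta$;
\item in $V_\delta$ there is a family $(E_v)_{v\in F_p\cup F_q}$ which solves both $p$ and $q$, and which has $E_v=S_v$ for $v\in I_\delta$.
\end{enumerate}
Then $p$ and $q$ have a common extension $r$ with $r\rest\delta\in G_\delta$.
\end{lem}

\begin{proof}
Let $F=F_p\cup F_q$. Take $n\ge n_p,n_q$ such that $S_u\setminus n\subseteq S_v$ for all $u\prec v$ in $F\cap I_\delta$. Let $r\rest\delta\in G_\delta$ extend $p\rest\delta$ and $q\rest\delta$, force these inclusions, and decide $S_v\cap n$ for $v\in F\cap I_\delta$. At a coordinate $\gamma\in\Gamma\setminus\delta$ in the support of $p$ or $q$ put
\[
r(\gamma)=\big(n,\ F\cap I_{\gamma+1},\ (E_v\cap n)_v\big).
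\]
At the other coordinates above $\delta$ take a name for a common extension of $p(\gamma)$ and $q(\gamma)$.

By induction on $\gamma\ge\delta$ we see that $r\rest\gamma$ is a condition below $p\rest\gamma$ and $q\rest\gamma$, and that it forces
\[
S_v\cap n=E_v\cap n\quad\text{and}\quad S_u\setminus n\subseteq S_v\qquad\text{for all }v\text{ and all }u\prec v\text{ in }F\cap I_\gamma.
\]
Indeed, for $\gamma\in\Gamma$ these inclusions say precisely that $r(\gamma)$ is a condition; the order on $F$ need not be decided for this. It extends $p(\gamma)$ and $q(\gamma)$ by (2), and it forces the statement for $\gamma+1$. For $\gamma\notin\Gamma$ we use (1).
\end{proof}

\begin{cor}
$\mathbb P_\kappa$ is ccc, however the positions and the $\sigma$-linked posets are chosen.
\end{cor}

\begin{proof}
By the $\Delta$-system lemma, among uncountably many determined conditions there are two with the same length whose stems and labels agree wherever both are defined. The stems themselves form a common solution. Apply Lemma~\ref{amalg} with $\delta=0$.
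\end{proof}

By the usual counting of names, every real of $V_\kappa$ appears in some $V_\alpha$, $\alpha<\kappa$, and each such $V_\alpha$ has fewer than $\kappa$ reals. Let $\rk(A)$ be the least $\alpha$ with $A\in V_\alpha$. Standard bookkeeping at the stages outside $\Gamma$ gives $\mathsf{MA}(\sigma\text{-linked})$ and $\mathfrak p=\mathfrak c=\kappa$ in $V_\kappa$.

\begin{prop}\label{tunnel}
If $\Gamma$ is unbounded, then the positions can be chosen so that $\omega^*$ has a tunnel in $V_\kappa$.
\end{prop}

\begin{proof}
The families $(S_{(\gamma,t)})_{t\in\mathbb Q}$ are blocks in $\mathscr P(\omega)/\fin$, and later ones sit in earlier ones. By Lemma~\ref{blocks} and bookkeeping, it suffices to deal at stage $\delta\in\Gamma$ with one infinite $A\in V_\delta$ which is not split by two terms of any earlier block. Put
\[
r(\gamma)=\sup\{s\colon A\cap S_{(\gamma,s)}\text{ is finite}\}.
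\]
Then $A$ is almost disjoint from $S_x$ for $x\in X_r$, and $A\subseteq^*S_y$ for $y\in Y_r$.

We check that $r$ is a position. Suppose that $x=(\gamma,s)\in X_r$, $y=(\gamma',s')\in Y_r$ and $x\not\prec y$; in particular $\gamma\neq\gamma'$. If $\gamma<\gamma'$, then $r_{\gamma'}(\gamma)\le s$, so $y$ is below any member of $X_r$ which follows $x$ in its block. If $\gamma'<\gamma$, then $s'\le r_\gamma(\gamma')$, so $x$ is above any member of $Y_r$ which precedes $y$ in its block. Either way some $y'\in Y_r$ is below some $x'\in X_r$. This gives $A\subseteq^*S_{y'}\subseteq^*S_{x'}$, a contradiction.

Take $r_\delta=r$. Given a condition in $\mathbb Q_\delta$, any sufficiently large $m\in A$ can be put into all the new stems, or into none of them. So the whole new block splits $A$.
\end{proof}

\subsection{Gaps which are never filled}

We first show that disjoint finite parts of a generic block compute no common new set. For finite $T\subseteq\mathbb Q$ write $S^\gamma_T=(S_{(\gamma,t)})_{t\in T}$.

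\begin{lem}\label{indep}
Let $\gamma\in\Gamma$, let $T,T'\subseteq\mathbb Q$ be finite and disjoint, and let $\Phi,\Phi'$ be Borel functions into $\mathscr P(\omega)$ coded in $V_\gamma$. If $\Phi(S^\gamma_T)=^*\Phi'(S^\gamma_{T'})$, then this set belongs to $V_\gamma$.
\end{lem}

\begin{proof}
After a finite modification of $\Phi'$, some $q=(n,F,\sigma)$ in the generic filter on $\mathbb Q_\gamma$ forces that the two sets are equal. We may assume that $F\supseteq\{\gamma\}\times(T\cup T')$. It suffices to show that $q$ decides each statement ``$m\in\Phi(S^\gamma_T)$''. Otherwise there are $q_0,q_1\le q$ deciding one of them in opposite ways. Extending both, we may assume that $q_i=(n',F',\sigma_i)$ with the same $n'$ and $F'$.

Consider all extensions of $q$ of the form $(n',F',\tau)$. The cones below any two of them are isomorphic, by exchanging the stems below $n'$. This isomorphism fixes $S_v$ whenever the two stems at $v$ agree. So two such conditions with the same stems on $T$ force the same statements about $S^\gamma_T$, and likewise for $T'$.

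We can pass from $q_0$ to $q_1$ through such conditions, changing one stem at a time. Indeed, the stems at indices in $F'\setminus F$ are unrestricted. For $k\in[n,n')$, the indices $v\in F\setminus I_\gamma$ with $k\in\tau(v)$ form a final segment of $F\setminus I_\gamma$. This segment is either dictated by the sets indexed in $F\cap I_\gamma$, or arbitrary; in the latter case we move its endpoint one step at a time.

Each step preserves the stems on $T$ or the stems on $T'$. Below $q$, the statements ``$m\in\Phi(S^\gamma_T)$'' and ``$m\in\Phi'(S^\gamma_{T'})$'' are equivalent. So each step preserves the decision, a contradiction.
\end{proof}

The following lemma is the core of the proof. Its case (b) is a version of the familiar argument that $\sigma$-linked forcing fills no $(\omega_1,\omega_1)$-gap. The point of case (a) is that it holds although the iteration keeps filling gaps formed by the sets $S_v$.

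\begin{lem}\label{core}
In $V_\kappa$, let $(\delta_\eta)_{\eta<\omega_1}$ be strictly increasing in $\kappa$, and let $C_\eta,D_\eta\in V_{\delta_{\eta+1}}$ be subsets of $\omega$. Assume that one of the following holds for all $\eta$:
\begin{enumerate}
\item[(a)] $\rk(D_\eta)=\delta_\eta$, and every infinite subset of $D_\eta$ which belongs to $V_{\delta_\eta}$ has infinite intersection with $C_\eta$;
\item[(b)] $\Gamma=\varnothing$, and no set in $V_{\delta_\eta}$ lies between $C_\eta$ and $D_\eta$.
\end{enumerate}
Then no set lies between $C_\eta$ and $D_\eta$ for all $\eta$.
\end{lem}

\begin{proof}
Suppose that $Y$ is such a set, and fix a name $\dot Y$ for it. After finite modifications we have $C_\eta\subseteq Y\subseteq D_\eta$. Let $\alpha=\sup_\eta\delta_\eta$, an ordinal of cofinality $\omega_1$. Choose nice names $\dot C_\eta,\dot D_\eta$ from the stages $\rk(C_\eta),\rk(D_\eta)$, and a determined $p_\eta\in G$ forcing $\dot C_\eta\subseteq\dot Y\subseteq\dot D_\eta$.

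There is an uncountable $\Xi\subseteq\omega_1$ such that the supports of the $p_\eta$, $\eta\in\Xi$, form a $\Delta$-system with root $R$, and these conditions have the same labels on $R\setminus\Gamma$. Take a countable $\Xi_0\subseteq\Xi$ with
\begin{equation}\label{union}
\bigcup_{\xi\in\Xi_0}C_\xi=\bigcup_{\xi\in\Xi}C_\xi.
\end{equation}
By the ccc there is a countable set $\mathscr X\in V$ containing the pairs $(p_\xi,\dot C_\xi)$, $\xi\in\Xi_0$. We may assume that every $(p,\dot C)\in\mathscr X$ has the following properties: $\dot C$ is a name from a stage below $\alpha$; the condition $p$ is determined and forces $\dot C\subseteq\dot Y$; its support contains $R$; and it has the common labels on $R\setminus\Gamma$.

Fix $\beta<\alpha$ such that all these $\dot C$ are $\mathbb P_\beta$-names and $\supp p\cap\alpha\subseteq\beta$ for all these $p$. Then fix $\eta\in\Xi$ such that $\delta_\eta>\beta$ and $\supp p_\eta\setminus R$ is disjoint from the supports of all conditions in $\mathscr X$. Put
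\[
q=p_\eta,\qquad\delta=\max\{\delta_\eta,\rk(D_\eta)\},\qquad W=F_q\setminus I_\delta.
\]

By a \emph{cell} we mean a set of tuples $(E_v)_{v\in W}$ of subsets of $\omega$ defined by finitely many requirements of the forms
\[
E_v\cap k=\sigma,\qquad E_u\setminus k\subseteq E_v,\qquad S_i\setminus k\subseteq E_v,\qquad E_v\setminus k\subseteq S_i,
\]
where $k\in\omega$ and $i\in I_\delta$. The indices $i$ used are its \emph{parameters}. Let $K_0$ be the cell of tuples which, together with the sets $S_i$ for $i\in F_q\cap I_\delta$, solve $q$. It contains the \emph{true tuple} $(S_v)_{v\in W}$.

Let $(p,\dot C)\in\mathscr X$ and $p\rest\beta\in G_\beta$. Say that $p$ \emph{meets} a cell $K$ if some tuple in $K$ agrees on $W\cap F_p$ with some solution of $p$ which has the values $S_i$ at all $i\in F_p\cap I_\beta$. Define
\[
Z(K)=\bigcup\{\dot C^G\colon(p,\dot C)\in\mathscr X,\ p\rest\beta\in G_\beta,\ p\text{ meets }K\}.
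\]
All the requirements involved are imposed separately at each integer. Hence $Z(K)$ is the value of a Borel function coded in $V_\beta$ at the sets $S_i$, where $i$ runs over the parameters of $K$. For the same reason, if $p$ meets $K$, then there are witnesses in $V_\delta$.
\medskip

\noindent\textbf{Claim.} If a cell $K\subseteq K_0$ contains the true tuple, then $C_\eta\subseteq Z(K)\subseteq D_\eta$.
\medskip

For $\xi\in\Xi_0$ we have $p_\xi\in G$, so the generic sets witness that $p_\xi$ meets $K$. The first inclusion now follows from \eqref{union}. For the second, let $(p,\dot C)$ contribute to $Z(K)$. Then $p\rest\delta=p\rest\beta\in G_\delta$, and $\supp p\cap\supp q=R$, so the labels of $p$ and $q$ agree. Since $p$ meets $K_0$, Lemma~\ref{amalg} gives a common extension $r$ of $p$ and $q$ with $r\rest\delta\in G_\delta$. It forces $\dot C\subseteq\dot Y\subseteq\dot D_\eta$. Both $\dot C$ and $\dot D_\eta$ are $\mathbb P_\delta$-names, so $\dot C^G\subseteq D_\eta$. The claim is proved.
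\medskip

In case (b) there are no parameters. Thus $Z(K_0)\in V_\beta$ lies between $C_\eta$ and $D_\eta$, a contradiction.

Assume (a), so that $\delta=\delta_\eta=\rk(D_\eta)$. For $K$ as in the claim, the set $D_\eta\setminus Z(K)$ belongs to $V_\delta$ and is disjoint from $C_\eta$. Therefore
\begin{equation}\label{equal}
Z(K)=^*D_\eta.
\end{equation}
Apply this to $K_0$. As $\rk(D_\eta)=\delta>\beta$, the last block $\gamma$ containing a parameter of $K_0$ satisfies $\gamma\geq\beta$ and $\delta=\gamma+1$. Let $\{\gamma\}\times T$ be the set of parameters of $K_0$ in this block.

We now replace these parameters by others. Consider a requirement $S_i\setminus n_q\subseteq E_v$ of $K_0$ with $i\in\{\gamma\}\times T$. Since $i\prec v$, property $(*)$ gives $i'$ in the block $\gamma$, outside $\{\gamma\}\times T$, with $i\prec i'\prec v$. Treat the requirements $E_v\setminus n_q\subseteq S_i$ symmetrically, choosing $v\prec i'\prec i$. Take $k\ge n_q$ so large that the inclusions corresponding to all these relations hold beyond $k$.

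Let $K_1$ be the cell obtained from $K_0$ as follows. Replace each such requirement by $S_{i'}\setminus k\subseteq E_v$, respectively $E_v\setminus k\subseteq S_{i'}$, and add the requirements $E_v\cap k=S_v\cap k$ for $v\in W$. Then $K_1$ contains the true tuple. Also $K_1\subseteq K_0$: the dropped requirements hold below $k$ because the true tuple satisfies them, and beyond $k$ by transitivity. The parameters of $K_1$ in the block $\gamma$ form a set $\{\gamma\}\times T'$ with $T'\cap T=\varnothing$.

All other parameters of $K_0$ and $K_1$ lie in $I_\gamma$. So \eqref{equal} gives Borel functions $\Phi,\Phi'$ coded in $V_\gamma$ with
\[
\Phi(S^\gamma_T)=^*D_\eta=^*\Phi'(S^\gamma_{T'}).
\]
By Lemma~\ref{indep}, $D_\eta\in V_\gamma$. This contradicts $\rk(D_\eta)=\gamma+1$.
\end{proof}

\subsection{Maximal chains and tunnels in the final model}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
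Let $\Gamma$ be unbounded and choose the positions as in Proposition~\ref{tunnel}, so that $\omega^*$ has a tunnel. In $V_\kappa$ let $\mathscr C$ be a maximal $\subseteq^*$-chain. For an infinite $D\in\mathscr C$, call $C\in\mathscr C$ a \emph{predecessor} of $D$ if $C\subseteq^*D$ and $D\setminus C$ is infinite. We need two observations.
\begin{enumerate}
\item \emph{Every infinite $A\subseteq D$ has infinite intersection with some predecessor of $D$.} Otherwise take an infinite $A'\subseteq A$ with $A\setminus A'$ infinite. The set $D\setminus A'$ is comparable with all members of $\mathscr C$. By maximality it is a predecessor of $D$, and it contains $A\setminus A'$.
\item \emph{Any fewer than $\kappa$ predecessors of $D$ lie strictly below a single predecessor of $D$.} Indeed, since $\mathfrak p=\kappa$, some infinite $A\subseteq D$ is almost disjoint from all of them. Apply (1) to $A$.
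\end{enumerate}

We construct $C_\eta,D_\eta\in\mathscr C$ by recursion on $\eta<\omega_1$. Given the earlier terms, there is an infinite $D\in\mathscr C$ which is strictly above all the $C_\xi$ and almost contained in all the $D_\xi$. At limit stages this follows from maximality, since there are no $(\omega,\omega)$-gaps. By (2), at least $\kappa$ pairwise inequivalent predecessors of $D$ lie strictly above all the $C_\xi$. Choose among them $D_\eta$ whose rank $\delta_\eta$ is positive and exceeds the ranks of all earlier terms. The model $V_{\delta_\eta}$ has fewer than $\kappa$ reals. So, by (1) and (2), there is a predecessor $C_\eta$ of $D_\eta$ which lies strictly above all the $C_\xi$ and has infinite intersection with every infinite subset of $D_\eta$ from $V_{\delta_\eta}$.

By Lemma~\ref{core}(a), the sequences $(C_\eta)$ and $(D_\eta)$ form an $(\omega_1,\omega_1)$-gap in $\mathscr C$.

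Since $\mathfrak p>\omega_1$, some infinite $A$ is almost contained in every $D_\eta\setminus C_\eta$. A member of $\mathscr C$ splitting $A$ would lie between $C_\eta$ and $D_\eta$ for all $\eta$. Hence $\mathscr C$ is not splitting. Every chain extends to a maximal one, so there is no splitting chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $\Gamma=\varnothing$, and suppose that in $V_\kappa$ there is a continuous $f\colon\omega^*\to L$ with nowhere dense fibers, where $L$ is linearly ordered. Write $B^*$ for the clopen subset of $\omega^*$ given by $B\subseteq\omega$. For infinite $B,B'$ write $B<B'$ if $\max f[B^*]<\min f[B'^*]$. In that case compactness gives a \emph{separator}, that is, a set $Y$ with
\[
f^{-1}\big(-\infty,\max f[B^*]\big]\subseteq Y^*\subseteq f^{-1}\big(-\infty,\min f[B'^*]\big).
\]
The map $f$ is nonconstant on every nonempty clopen set, so every infinite set has infinite subsets $B<B'$.

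We construct a $\subseteq^*$-decreasing sequence of infinite sets $A_\eta$, together with $C_\eta$, $D_\eta$ and $\delta_\eta$. At stage $\eta$ let $\delta_\eta$ exceed all earlier $\delta_\xi$ and the ranks of all earlier $C_\xi,D_\xi$. Take a pseudo-intersection of the earlier $A_\xi$ and split it along a binary tree. Pseudo-intersections along the branches give infinite subsets $B_z$, $z\in2^\omega$, with $B_z<B_{z'}$ whenever $z<z'$ lexicographically.

Inside $B_z$ choose $B^0_z<B^1_z<B^2_z$. Let $C_z$ be a separator of the first two sets and $D_z$ a separator of the last two. If $z<z'$, then $D_z\subseteq^*C_{z'}$ and $C_{z'}\setminus D_z$ is infinite. So any given set lies between $C_z$ and $D_z$ for at most one $z$. As $V_{\delta_\eta}$ has fewer than $\mathfrak c$ reals, there is $z$ for which no set in $V_{\delta_\eta}$ does. Put $C_\eta=C_z$, $D_\eta=D_z$ and $A_\eta=B^1_z$.

Since $\mathfrak p>\omega_1$, the sets $A_\eta$ have a pseudo-intersection, and it has infinite subsets $B<B'$. A separator of $B$ and $B'$ lies between $C_\eta$ and $D_\eta$ for all $\eta$. This contradicts Lemma~\ref{core}(b).
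\end{proof}

\begin{thebibliography}{CABCG19}

\bibitem[BPS80]{BPS}
B.~Balcar, J.~Pelant and P.~Simon.
\newblock The space of ultrafilters on $N$ covered by nowhere dense sets.
\newblock {\em Fund. Math.}, 110:11--24, 1980.

\bibitem[Bla10]{Bla}
A.~Blass.
\newblock Combinatorial cardinal characteristics of the continuum.
\newblock In {\em Handbook of Set Theory}, pages 395--489. Springer, 2010.

\bibitem[CABCG19]{CABCG}
F.~Cabello S\'anchez, A.~Avil\'es, P.~Borodulin-Nadzieja, D.~Chodounsk\'y and O.~Guzm\'an.
\newblock Splitting chains, tunnels and twisted sums.
\newblock arXiv:1907.09743, 2019.

\bibitem[Kib]{Kib}
F.~Kibedi.
\newblock {\em Maximal saturated linear orders}.
\newblock PhD thesis, York University.

\bibitem[Lav79]{Lav}
R.~Laver.
\newblock Linear orders in $(\omega)^\omega$ under eventual dominance.
\newblock In {\em Logic Colloquium '78}, pages 299--302. North-Holland, 1979.

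\bibitem[NV83]{NV}
P.~J. Nyikos and J.~E. Vaughan.
\newblock On first countable, countably compact spaces. I. $(\omega_1,\omega_1^*)$-gaps.
\newblock {\em Trans. Amer. Math. Soc.}, 279(2):463--469, 1983.

\bibitem[Nyi88]{Nyi}
P.~J. Nyikos.
\newblock The complete tunnel axiom.
\newblock {\em Topology Appl.}, 29(1):1--18, 1988.

\bibitem[Rag20]{Rag}
D.~Raghavan.
\newblock The density zero ideal and the splitting number.
\newblock {\em Ann. Pure Appl. Logic}, 171, 2020.

\bibitem[Sch93]{Sch}
M.~Scheepers.
\newblock Gaps in $\omega^\omega$.
\newblock In {\em Set Theory of the Reals}, Israel Math. Conf. Proc. 6, pages 439--561, 1993.

\end{thebibliography}

\end{document}
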